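# Vibronic Spectra Are BQP-Complete with a Single Quartic Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the computational complexity of anharmonic vibronic spectra. We first prove that phase estimation samples the spectrum of any confining polynomial force field of fixed degree in polynomial time. The required Fock cutoff is polylogarithmic in both the inverse resolution and the inverse error. We then prove that no efficient classical algorithm can do the same unless BPP = BQP. Hardness holds when the final surface is a displaced copy of the initial harmonic surface plus one arbitrarily weak quartic term. It needs no Duschinsky rotation, frequency change or external drive, and it holds at zero temperature and at every fixed or polynomially large temperature. One anharmonic coordinate thus turns an exactly solvable spectrum into a problem as hard as all of quantum computation.

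---

The vibrational structure of an electronic transition determines how a molecule absorbs and emits light, and its calculation was among the first chemical tasks proposed for quantum samplers [1]. Sawaya and Huh [2] observed that phase estimation, applied to the initial vibrational state with the Hamiltonian of the final surface, returns energies distributed according to the Franck–Condon profile. Their method accepts anharmonic potentials, and they expected its main advantage to lie there. They studied the truncation error numerically for harmonic triatomics, and did not prove either a bound on the cutoff or classical hardness.

Oh *et al.* [3] later showed that harmonic profiles can be computed efficiently on a classical computer, at zero or finite temperature. They also described how to embed a universal circuit in a generalized version of the problem. We are not aware of a hardness result for the spectrum of an explicit pair of polynomial potential energy surfaces.

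In this work we prove both the efficiency of the quantum algorithm and the hardness of the problem. The hardness result uses the smallest polynomial anharmonicity that keeps a surface bounded below: the fourth power of one coordinate.

Related work on hardness covers Schrödinger operators with designed potentials [4], scalar fields with external sources [5], and fermionic impurity models [6–8]. The closest result is due to Trowbridge [8]. It proves BQP-completeness for a Green's function of a twelve-mode bosonic impurity with three- and four-wave interactions, at inverse-polynomially small temperature. Hardness from hot initial states is known for driven impurities [7] and for bosonic gate circuits supplied with two temperatures [9]. Our Hamiltonian is time independent, has the form of kinetic plus potential energy, and has one anharmonic coordinate.

Related work on truncation begins with energy bounds [10] and the theorem of Tong *et al.* [11], which excludes quartic terms. Lemm and Siebert [12] and Shang *et al.* [13] treat lattices with on-site anharmonicity by bounding high moments, a strategy we also use. Their dependence on system size is better than ours, but for nonstationary initial states their cutoffs grow polynomially with time. Our bound allows arbitrary anharmonic couplings between modes and grows polylogarithmically with time.

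We work in the Condon approximation, with $\hbar=k_B=1$. In the dimensionless normal coordinates of the harmonic initial surface, the two vibrational Hamiltonians are

$$
H_A=\tfrac12\sum_{j=1}^M\omega_j(p_j^2+q_j^2-1),\qquad H_B=H_A+U(q)=\tfrac12\sum_j\omega_jp_j^2+V(q). \tag{1}
$$

Here $U$ is a real polynomial of degree at most a fixed $D\ge2$. It includes displacements, frequency changes, Duschinsky mixing and anharmonic force constants. We say that an instance at temperature $1/\beta$ has *size* $\Lambda\ge2$ if

- $M$, $1/\beta$, all $\omega_j^{\pm1}$, and the sum of the absolute coefficients of $U$ are at most $\Lambda$;
- $V(q)\ge |q|^2/\Lambda-\Lambda$ for all $q$.

Let $\rho=\sum_{\mathbf n}\rho_{\mathbf n}|\mathbf n\rangle\langle\mathbf n|$ be the thermal state of $H_A$, and let $|f\rangle$ be the eigenstates of $H_B$. The Franck–Condon profile and its Fourier transform are

$$
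\mathrm{FCP}(\omega)=\sum_{\mathbf n,f}\rho_{\mathbf n}|\langle f|\mathbf n\rangle|^2\,\delta(\omega-E_f+E_{\mathbf n}),
$$

$$
C(t)=\int e^{-i\omega t}\,\mathrm{FCP}(\omega)\,d\omega=\mathrm{Tr}\big[\rho\, e^{iH_At}e^{-iH_Bt}\big]. \tag{2}
$$

An algorithm *samples the profile with resolution $\Delta$ and error $\epsilon$* if its output $\tilde\omega$ can be coupled to an exact sample $\omega$ so that $\Pr(|\tilde\omega-\omega|>\Delta)\le\epsilon$.

**Theorem 1.** *For $0<\Delta,\epsilon\le1/2$, a quantum algorithm samples the profile of any instance of size $\Lambda$ with resolution $\Delta$ and error $\epsilon$. Its cutoff per mode and its gate count are*

$$
L_{\max}=\Big(\Lambda\log\frac1{\epsilon\Delta}\Big)^{O(1)},\qquad \frac1\Delta\Big(\Lambda\log\frac1{\epsilon\Delta}\Big)^{O(1)},
$$

*with constants depending only on $D$.*

For hardness, we move the origin to the minimum of the final surface and consider only

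$$
\begin{aligned}
H_A&=\tfrac12\sum_j\omega_j\big[p_j^2+(q_j-\delta_j)^2-1\big],\\
H_B&=\tfrac12\sum_j\omega_j\big[p_j^2+q_j^2-1\big]+\lambda\,(u\cdot q)^4+E_0 .
\end{aligned}\tag{3}
$$

Both surfaces are strongly convex single wells. For $\lambda=0$ this is the textbook model of independent displaced oscillators.

**Theorem 2.** *Consider a circuit of $s$ Hadamard, NOT and Toffoli gates whose output qubit reads 1 with probability $p$ on the all-zero input. Let $\Theta\ge1$ and $0<\eta\le1/2$. In time $\mathrm{poly}(s,\Theta,1/\eta)$, a classical algorithm constructs a pair of the form (3) with rational parameters, and a time $T$, such that*

$$
|\omega_j-1|\le\eta,\quad |\delta_j|\le\eta,\quad 0<\lambda\le\eta,\quad |u|,|E_0|\le1,\quad M,T\le\mathrm{poly}(s,\Theta,1/\eta),
$$

*and, at every temperature $0\le1/\beta\le\Theta$,*

$$
|C(T)-(1-2p)|\le\eta. \tag{4}
$$

When $\eta$ is small and the circuit almost always rejects, Eq. (4) places nearly all the intensity near even multiples of $\pi/T$. When it almost always accepts, the intensity lies near odd multiples. One spectral sample therefore reveals the answer.

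**Corollary.** *Deciding whether $\mathrm{Re}\,C(T)\ge1/2$ or $\mathrm{Re}\,C(T)\le-1/2$, with $\Lambda$ and $T$ polynomially bounded, is a BQP-complete promise problem. It remains so for the pairs of Theorem 2 at any fixed $\eta$ and any fixed temperature. For these pairs, a polynomial-time classical algorithm for either task below would imply BPP = BQP:*

*(a) sampling the profile at inverse-polynomial resolution, with any fixed error $\epsilon<1/2$;*

*(b) evaluating the profile, broadened by a Gaussian of inverse-polynomial width, to inverse-polynomial additive error.*

The proof of Theorem 2 has three parts. First, the quartic term shifts each transition by an amount that depends on the occupation numbers. With suitable weights $u_j$, the relevant occupations appear as separate digits of the transition frequency, so transitions can be addressed even when many modes are excited. Second, we store each qubit in the high digit of an occupation number, which is almost always zero in a thermal state. Third, weakly coupled displaced modes move classically after the electronic transition and supply the control pulses.

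These parts build on known ideas. Control of oscillators through one nonlinear element is familiar from cavity and circuit QED [14,15], and Ref. [8] also writes a circuit into bath frequencies. Computation with uncooled oscillators was proposed in Ref. [16], and the exchange of a coherent state for a classical drive is Mollow's transformation [17]. Our contribution is to realize all three with one static quartic term, with polynomial overhead and with error bounds in the untruncated Hilbert space.

In summary, the algorithm of Ref. [2], with the cutoff proved here, has a superpolynomial advantage over every classical algorithm unless BPP = BQP. This is a worst-case statement. The hard instances have designed frequencies and a polynomially large total Huang–Rhys factor, and their difficulty lies in fine structure well below one vibrational quantum. We make no claim about a particular molecule at experimental linewidths, and we have not optimized the exponents.

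## Supporting Information

Sections I and II prove Theorem 1. Sections III–VI prove Theorem 2, and Section VII proves the Corollary.

### I. Truncation Error

Add $\Lambda$ to $U$, which only translates the spectrum, and call the resulting final Hamiltonian $H$. Its potential is at least $|q|^2/\Lambda$. We use the standard facts that a Schrödinger operator with a confining polynomial potential is essentially self-adjoint on Schwartz space, has discrete spectrum, and has Schwartz eigenfunctions (by exponential decay [18] and elliptic regularity).

Let $\Pi_E$ be the finite-rank projector onto $H\le E$, and let $N$ be the total phonon number of surface $A$. Constants $c$ depend only on $D$ and may change between occurrences.

If $w$ is a product of $r\ge1$ position and momentum operators, expansion in ladder operators gives

$$
\|w\psi\|\le(2r)^{r/2}\|(N+1)^{r/2}\psi\|,\qquad\text{hence}\qquad \|H\psi\|\le c\Lambda\|(N+1)^{D/2}\psi\|. \tag{S1}
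$$

**Lemma 1.** *For $E\ge2$ and integers $k\ge1$, $\ \|(N+1)^k\Pi_E\|\le(\Lambda Ek)^{ck}$.*

*Proof.* We begin with the position moments $Y_r=\|(1+|q|^2)^{r/2}\Pi_E\|$. Put $f=(1+|q|^2)^{r/2}$, so that $|\nabla f|\le rf$. Let $\psi$ be a unit vector in the range of $\Pi_E$. Then $H\psi$ lies in the same range and has norm at most $E$. Integration by parts gives

$$
\frac{\||q|f\psi\|^2}{\Lambda}\le\langle f\psi,Hf\psi\rangle=\mathrm{Re}\langle f\psi,fH\psi\rangle+\tfrac12\sum_j\omega_j\|(\partial_jf)\psi\|^2\le(E+\Lambda r^2)Y_r^2 .
$$

Thus $Y_{r+1}^2\le(1+\Lambda E+\Lambda^2r^2)Y_r^2$, and $Y_r\le(2\Lambda Er)^r$ for $r\ge1$.

Next, write each polynomial operator as a sum of monomials $q^\alpha p^{\alpha'}$, and let $\|\cdot\|_1$ be the sum of its absolute coefficients. We claim that

$$
H_A^l=\sum_{i=0}^lW_{l,i}H^i,\qquad \sum_i\|W_{l,i}\|_1\le(\Lambda l)^{cl}, \tag{S2}
$$

where each $W_{l,i}$ has total degree at most $Dl$ and momentum degree at most $l$. The case $l=1$ is $H_A=H-U$. For the induction, use

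$$
H_AW=[H_A,W]+WH-WU .
$$

The commutator does not raise the total degree, raises the momentum degree by at most one, and multiplies the coefficient sum by at most $\Lambda(Dl)^2$. Reordering $WU$ raises the total degree by at most $D$, does not raise the momentum degree, and multiplies the coefficient sum by at most $2\Lambda(l+1)^D$. This proves the claim.

Let $X=\|(N+1)^k\Pi_E\|$, which is finite. We may assume $\Pi_E\ne0$, so $X\ge1$. For $l=2k$, each monomial in (S2) satisfies, by (S1),

$$
|\langle q^\alpha\psi,\,p^{\alpha'}H^i\psi\rangle|\le Y_{2kD}\,(4k)^kE^{2k}X .
$$

The commuting operators $N$ and $H_A$ obey $(N+1)^{2k}\le4^k(1+\Lambda^{2k}H_A^{2k})$. Taking the expectation in $\psi$ and maximizing gives $X^2\le(\Lambda Ek)^{ck}X$. ∎

Let $\mathcal P$ project onto occupations at most $L_{\max}$ in every mode, and set $\tilde H=\mathcal PH\mathcal P$. The projection is applied to the whole Hamiltonian, after the ladder operators have been multiplied out.

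**Lemma 2.** *For $n_*\ge0$ and an integer $k\ge1$, there are $E,L_{\max}\le[\Lambda(n_*+k)]^c$ such that every Fock state with at most $n_*$ quanta satisfies*

$$
\|(1-\Pi_E)|\mathbf n\rangle\|\le e^{-k},\qquad \|(e^{-iHt}-e^{-i\tilde Ht})|\mathbf n\rangle\|\le(2+|t|)e^{-k}\quad\text{for all }t.
$$

*Proof.* Each application of $H$ adds at most $D$ quanta. By (S1), $\|H^k|\mathbf n\rangle\|\le[c\Lambda(n_*+k)^{D/2}]^k$. Taking $E$ to be $e$ times the bracket proves the first bound.

The operator $H-\tilde H$ annihilates states with $N\le L_{\max}-D$, and $\tilde H$ also obeys (S1). For a unit vector $\psi$ in the range of $\Pi_E$, it follows that

$$
\|(H-\tilde H)\psi\|\le c\Lambda\,(L_{\max}-D)^{-k}\,\|(N+1)^{k+D}\Pi_E\| .
$$

By Lemma 1 this is at most $e^{-k}$ for a suitable $L_{\max}\le(\Lambda Ek)^c$, which we take larger than $n_*$. The range of $\Pi_E$ is invariant under $e^{-iHt}$, so Duhamel's formula bounds the evolution error on $\Pi_E|\mathbf n\rangle$ by $|t|e^{-k}$. The remaining component contributes at most $2e^{-k}$. ∎

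### II. Outline of the Algorithm and Its Scaling

The procedure is that of Ref. [2], with the thermal state sampled classically.

1. Draw $\mathbf n$ from the product of geometric distributions $\rho_{\mathbf n}$. Since $\beta\omega_j\ge\Lambda^{-2}$, it has at most $n_*=\Lambda^3\ln(\Lambda/\epsilon)$ quanta except with probability $\epsilon$. In the exceptional case, output anything.
2. Prepare $|\mathbf n\rangle$ in binary encoding. Run phase estimation on $e^{-i\tilde H/E}$ to phase precision $\Delta/E$. Repeat $O(\log(1/\epsilon))$ times on the same system register and take the median energy.
3. Subtract $E_{\mathbf n}$ and the added constant $\Lambda$.

Suppose first that step 2 used $H$. Every eigenvalue in $[0,E]$ would be returned within $\Delta$, except with probability $\epsilon$. Higher eigenvalues have total weight at most $e^{-2k}$.

Before the inverse Fourier transforms, the state is a superposition of vectors $|y\rangle\,e^{-iHt_y}|\mathbf n\rangle$. The $|y\rangle$ are orthonormal, and $0\le t_y\le t_*=O(\Delta^{-1}\log(1/\epsilon))$. By Lemma 2, replacing $H$ with $\tilde H$ changes this state by at most $(2+t_*)e^{-k}$. Hence $k=O(\log(1/\epsilon\Delta))$ gives total error $O(\epsilon)$.

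The matrix $\tilde H$ has at most $(2M+1)^D$ nonzero entries per row. They are efficiently computable and bounded by $\mathrm{poly}(\Lambda,L_{\max})$. Sparse Hamiltonian simulation [19] uses a number of entry queries linear in the product of sparsity, largest entry and time, up to logarithmic factors. The gate overhead per query is polynomial in the register size and these logarithms. Rescaling $\epsilon$ by a constant proves Theorem 1. ∎

### III. Hamiltonian Construction

Let the circuit act on qubits $0,\dots,m$, where $1\le m\le3s$ without loss of generality. We assign one mode to each qubit and call mode 0 the bus. Set

$$
\zeta=\eta/10,\qquad L=\Big\lceil\Theta\ln\frac{m+1}{\zeta}\Big\rceil,\qquad B=(2m+1)(2L+3),\qquad b=B^2 .
$$

Note that $L\ge2$. Let $\mathcal B_l$ be the span of Fock states of these modes with all occupations at most $l$.

**Frequencies.** Put $A=7m^3$ and $\sigma_j=j+Aj^2+A^2j^3$. Let $g=1/\lceil7\sigma_m/\eta\rceil$, and define

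$$
\omega_j=1+g\sigma_j,\qquad H_0=\sum_{j=0}^m\omega_jn_j .
$$

Every nonzero integer vector $\mathbf d$ with $\sum_j|d_j|\le6$ satisfies

$$
|\boldsymbol\omega\cdot\mathbf d|\ge g. \tag{S3}
$$

Since $\boldsymbol\omega\cdot\mathbf d\in g\mathbb Z$, it suffices to exclude zero. If it vanished, $6g\sigma_m<1$ would force $\sum d_j=0$ and then $\sum d_j\sigma_j=0$. The sums $\sum_jd_jj^i$ for $i=1,2,3$ are smaller than $A$ in modulus, so successive reduction modulo $A$ shows that each vanishes. The positive and negative parts of $\mathbf d$ are then multisets of equal size, at most three, with the same first three power sums. Newton's identities make them equal, so $\mathbf d=0$.

**Anharmonic shifts.** With $X_j=a_j+a_j^\dagger$, define

$$
\phi=BX_0+\sum_{j=1}^mX_j .
$$

Let $K$ be the diagonal part of $\phi^4$ in the Fock basis. Its entries are nonnegative integers. Write $w_0=b$, $w_j=1$ for $j\ge1$, and $y_j=w_j(2n_j+1)$. From $\langle X^2\rangle=2n+1$ and $\langle X^4\rangle=6n^2+6n+3$,

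$$
K(\mathbf n)=3\Big(\sum_jy_j\Big)^2-\frac32\sum_jy_j^2+\frac32\sum_jw_j^2 .
$$

Up to a term depending only on $\mathbf d$, the difference $K(\mathbf n+\mathbf d)-K(\mathbf n)$ is therefore $24(\mathbf w\cdot\mathbf d)(\mathbf w\cdot\mathbf n)-12\sum_jw_j^2d_jn_j$. With $r=\sum_{j\ge1}n_j$, this equals

$$
\begin{aligned}
&12b\,(bn_0+2r) &&\text{for }\mathbf d=\mathbf e_0,\\
&12\big[2b^2n_0+2b(2r-n_0)+(n_j-2r)\big] &&\text{for }\mathbf d=2\mathbf e_0-\mathbf e_j .
\end{aligned}\tag{S4}
$$

On $\mathcal B_{2L+3}$, each of $2r$, $2r-n_0$ and $n_j-2r$ ranges over an interval shorter than $b$. By successive reduction modulo $b$, the first expression determines $(n_0,r)$ and the second determines $(n_0,n_j,r)$.

Let $\kappa>0$ be a small parameter, fixed in Section VI, with $g/\kappa$ an integer and $\kappa K\le g/4$ on $\mathcal B_{2L+3}$. The diagonal operator $H_K=H_0+\kappa K$ has spectrum in $\kappa\mathbb Z$.

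**Lines.** A *line* consists of all transitions $\mathbf n\to\mathbf n+\mathbf d$ starting in $\mathcal B_{2L}$ that share a label of one of the following types. In both cases $n_0\le2L-2$.

| Type | $\mathbf d$ | Label | Matrix element $\gamma$ of $\phi^3$ |
|---|---|---|---|
| I | $\mathbf e_0$ | $(n_0,r)$ | $3B\sqrt{n_0+1}\,[b(n_0+1)+2r+m]$ |
| II | $2\mathbf e_0-\mathbf e_j$ | $(j,n_0,n_j,r)$, with $j,n_j\ge1$ | $3b\sqrt{(n_0+1)(n_0+2)n_j}$ |

The transitions of a line are disjoint and stay in $\mathcal B_{2L}$. They share one matrix element $\gamma\ge1$ and one frequency $\nu=H_K(\mathbf n+\mathbf d)-H_K(\mathbf n)$, with $|\nu-1|\le\eta/2$. Let $J=\sum|\mathbf n+\mathbf d\rangle\langle\mathbf n|$, summed over the line.

**Lemma 3.** *For a line and real $a,\vartheta$, let $F(t)=\frac{a}{2\gamma}\cos(\nu t-\vartheta)$. On vectors in $\mathcal B_{2L}$, the average of $4F(t)\,e^{iH_Kt}\phi^3e^{-iH_Kt}$ over the period $2\pi/\kappa$ equals*

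$$
h=a\,(e^{i\vartheta}J+e^{-i\vartheta}J^\dagger).
$$

*Proof.* The average keeps exactly the transitions of frequency $\pm\nu$ that start in $\mathcal B_{2L}$. Orient such a transition so that its frequency is $+\nu$, and call its occupation change $\mathbf d'$. Both endpoints lie in $\mathcal B_{2L+3}$, so $|\boldsymbol\omega\cdot(\mathbf d-\mathbf d')|\le g/2$. Equation (S3) gives $\mathbf d'=\mathbf d$, and (S4) shows that the label agrees. The label fixes the occupations that change, and the other occupations are common to both endpoints. Both endpoints thus lie in $\mathcal B_{2L}$, and the transition belongs to the line. Averaging the cosine gives the stated coefficients. ∎

We call $e^{-ih}$, with $0\le a\le2\pi$, a *pulse*.

### IV. Mapping Qubits to Hot Oscillators

For $n_j<2L$, write $n_j=Lx_j+z_j$ with $x_j\in\{0,1\}$ and $0\le z_j<L$. This factorizes $\mathcal B_{2L-1}$ into qubits $x_j$ and unused labels $z_j$. Every Fock state with all $n_j<L$ encodes the qubit state $|0\cdots0\rangle$.

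**Lemma 4.** *Any $SU(4)$ gate on qubits $0$ and $j$, acting as the identity on all other labels, is the restriction to $\mathcal B_{2L-1}$ of a product of $\mathrm{poly}(m,L)$ pulses.*

*Proof.* Apply a pulse once for each possible value of $r$, with the other parameters fixed. These pulses act on disjoint sets of states. Type I then gives a rotation $R(a)$ between bus levels $n_0$ and $n_0+1$, regardless of all other modes. Type II gives a rotation between $(n_0,n_j)$ and $(n_0+2,n_j-1)$, regardless of the remaining modes. In both cases $\vartheta$ is arbitrary.

We next make the type I rotation conditional on $n_j$. For $n_j\ge1$, let $\Sigma$ be the type II rotation with $a=\pi$, which flips the signs of its two states. Only one of them, $(n_0,n_j)$, is moved by $R$. Conjugation by $\Sigma$ therefore reverses $R$ at this value of $n_j$ and leaves it unchanged elsewhere. Hence

$$
R(a/2)\,\Sigma\,R(-a/2)\,\Sigma
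$$

rotates only the pair $(n_0,n_j)$, $(n_0+1,n_j)$. For $n_j=0$, apply $R(a)$ and undo it for each of $n_j=1,\dots,2L$.

By Euler angles, we now have every $SU(2)$ rotation on the edges $(n_0,n_j)$–$(n_0+1,n_j)$ and $(0,n_j)$–$(2,n_j-1)$ within $\{0,\dots,2L-1\}^2$. This graph is connected. Any element of $SU(4L^2)$ is then a product of $O(L^4)$ edge rotations, by Givens elimination. Explicitly, choose a leaf of a spanning tree, rotate the corresponding column along the tree onto that basis vector, delete the leaf, and repeat. Apply this to the desired gate tensored with the identity on $z_0,z_j$. ∎

Let $O$ be the real orthogonal matrix of the circuit. Append the gate $\mathrm{diag}(1,i)$ on the output qubit. Decompose the result into $O(s)$ two-qubit gates, route each through the bus with swaps, and rescale each to determinant one. Lemma 4 gives a sequence of $N_p=\mathrm{poly}(s,L)$ pulses whose product $G$ preserves $\mathcal B_{2L-1}$. There it equals $e^{i\alpha}\mathrm{diag}(1,i)_{\rm out}O\otimes1$, with a known phase $\alpha\in[0,2\pi)$.

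Taking the transpose in the Fock basis, $G^{\mathsf T}G=e^{2i\alpha}O^{\mathsf T}Z_{\rm out}O\otimes1$ on this subspace, where $Z_{\rm out}$ is the Pauli operator. Thus

$$
\langle\mathbf n|G^{\mathsf T}G|\mathbf n\rangle=e^{2i\alpha}(1-2p)\qquad\text{whenever all }n_j<L. \tag{S5}
$$

The pulse angles can be computed in polynomial time so that (S5) holds within $\zeta$.

### V. Pump Modes

Let $\theta=1/(2\pi Q)$, with an integer $Q$ fixed in Section VI. Divide the time interval of length

$$
T=2N_p/(\kappa\theta)
$$

into $2N_p$ equal slots, each containing $Q$ periods $2\pi/\kappa$. On the first $N_p$ slots, let $F(t)$ be the cosine of Lemma 3 for the corresponding pulse. On the rest, put $F(t)=F(T-t)$.

Since $\nu T\in2\pi\mathbb Z$, the reflection reverses the order of the pulses and changes each $\vartheta$ to $-\vartheta$, which transposes the pulse. Let $h(t)$ be the generator belonging to the current slot. The solution of

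$$
i\dot\chi=\kappa\theta\,h(t)\chi,\qquad\chi(0)=|\mathbf n\rangle\in\mathcal B_{2L}, \tag{S6}
$$

stays in $\mathcal B_{2L}$ and ends at $\chi(T)=G^{\mathsf T}G|\mathbf n\rangle$.

We now approximate $F$ by a finite cosine sum. Write it as a sum of cosines multiplied by the $T$-periodic indicator functions of their slots. Replace each indicator by its Fejér mean of degree $P$. These means are nonnegative and sum to one. Each differs from its indicator by $O(P^{-1}\log P)=O(P^{-1/2})$ in time-averaged absolute value. The Fejér kernel is even, so the result is even and has the form

$$
\tilde F(t)=\sum_{l=1}^{R}f_l\cos\Omega_lt,\qquad |\tilde F|=O(1),\qquad\frac1T\int_0^T|\tilde F-F|\,dt=O(N_pP^{-1/2}). \tag{S7}
$$

Here $R\le2N_p(2P+1)$, $f_l=O(1)$, and each $\Omega_l$ is a multiple of $2\pi/T$, hence rational. If $\kappa P\le\eta/2$, then $|\Omega_l-1|\le\eta$.

Add $R$ *pump* modes with frequencies $\Omega_l$, harmonic Hamiltonian $H_P$ (without zero-point energy), and operators $X_l'=\sqrt2\,q_l'$. Put $L'=\lceil2\Theta\ln(R/\zeta)\rceil$, and choose a rational $v>0$ with

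$$
\theta^2/2\le2vR\sqrt{L'+4}\le\theta^2 .
$$

Set $\xi=v\sum_lX'_l$. If a pump Fock state $|\mathbf k\rangle$ has all occupations at most $L'$, then

$$
\|\xi^i|\mathbf k\rangle\|\le\theta^{2i}\qquad(1\le i\le4). \tag{S8}
$$

Let $\mathcal D$ displace pump $l$ by $\delta_l=\theta f_l/(\sqrt2v)$. We perturb the $f_l$ slightly so that the $\delta_l$ are rational and (S7) still holds. With $H_h=H_0+H_P$, the two surfaces are

$$
H_A=\mathcal DH_h\mathcal D^\dagger,\qquad H_B=H_h+\kappa(\phi+\xi)^4 . \tag{S9}
$$

This is the form (3), with $u=(B,1,\dots,1,v,\dots,v)/(2B)$, $\lambda=64\kappa B^4$, and for now $E_0=0$.

Put $\mathcal D(t)=e^{-iH_ht}\mathcal De^{iH_ht}$. Conjugation by this operator shifts $q'_l$ by $\delta_l\cos\Omega_lt$. The unitary $\mathcal U(t)=\mathcal D(t)^\dagger e^{-iH_Bt}\mathcal D$ is therefore generated by

$$
H(t)=H_h+\kappa\big(\phi+\theta\tilde F(t)+\xi\big)^4 . \tag{S10}
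$$

Every frequency is a multiple of $2\pi/T$, so $e^{-iH_hT}=e^{iH_AT}=1$ and $\mathcal D(T)=\mathcal D$. Writing $\rho_h$ for the thermal state of $H_h$, we obtain the exact identity

$$
C(T)=\mathrm{Tr}\,[\rho_h\,\mathcal U(T)]. \tag{S11}
$$

### VI. Error Analysis

We construct an approximate solution for (S10) that has bounded occupations, and we bound its residual. This avoids any truncation of the true dynamics. The construction uses one averaging correction and one Schrieffer–Wolff correction [20].

Below, $\Gamma$ denotes a polynomial bound in $s$, $L$ and $1/\eta$ that is **independent of $\theta,\kappa,P,v$**. It may change between occurrences. In particular, it bounds $N_p$, $1/g$, and the norms of $\phi$ and $K$ on $\mathcal B_{2L+11}$. This space contains the qubit-mode part of every vector used in the residual estimates.

**Lemma 5.** *If all $n_j<L$ and all $k_l\le L'$, then*

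$$
\big\|\mathcal U(T)|\mathbf n,\mathbf k\rangle-G^{\mathsf T}G|\mathbf n\rangle\otimes|\mathbf k\rangle\big\|\le\Gamma\big(\theta+\kappa/\theta+P^{-1/2}\big).
$$

*Proof. Step 1: off-resonant driving.* As maps from $\mathcal B_{2L}$ to $\mathcal B_{2L+3}$, define

$$
Y(t)=4F(t)\,e^{iH_Kt}\phi^3e^{-iH_Kt},\qquad Z(t)=-i\kappa\theta\int_0^t[Y(t')-h(t')]\,dt' .
$$

By Lemma 3, $Z$ vanishes at every multiple of $2\pi/\kappa$. Hence $\|Z(t)\|\le\Gamma\theta$ and $Z(0)=Z(T)=0$. Set

$$
\psi(t)=e^{-iH_Kt}(1+Z(t))\chi(t),\qquad H_1(t)=H_K+4\kappa\theta F(t)\phi^3 .
$$

Differentiation using (S6) gives

$$
(i\partial_t-H_1)\psi=\kappa\theta\big(e^{-iH_Kt}Zh-4F\phi^3e^{-iH_Kt}Z\big)\chi,
$$

which has norm at most $\Gamma\kappa\theta^2$.

*Step 2: the off-diagonal quartic term.* Define $S$ to have zero diagonal and

$$
\langle\mathbf n'|S|\mathbf n''\rangle=\frac{\kappa\langle\mathbf n'|\phi^4|\mathbf n''\rangle}{\boldsymbol\omega\cdot(\mathbf n''-\mathbf n')}
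$$

wherever the numerator is nonzero, with all other entries zero. By (S3) the denominators have modulus at least $g$. Each row and column has at most $(2m+3)^4$ nonzero entries, so $\|S\|\le\Gamma\kappa$ on the spaces in use. By construction, $[H_0,S]=-\kappa(\phi^4-K)$.

For $H_2(t)=H_0+\kappa\phi^4+4\kappa\theta F(t)\phi^3$, this gives

$$
H_2(1+S)-(1+S)H_1=\kappa(\phi^4S-SK)+4\kappa\theta F\,[\phi^3,S].
$$

Combining this identity with Step 1,

$$
\|(i\partial_t-H_2)(1+S)\psi\|\le\Gamma(\kappa\theta^2+\kappa^2).
$$

*Step 3: the pumps.* Let $\Psi(t)=(1+S)\psi(t)\otimes e^{-iH_Pt}|\mathbf k\rangle$. Expanding (S10), the difference $H(t)-H_2(t)-H_P$ equals $4\kappa\theta(\tilde F-F)\phi^3$ plus terms that contain a factor $\kappa\theta^2$ or $\kappa\xi$. By (S8),

$$
\|(i\partial_t-H(t))\Psi\|\le\Gamma\big(\kappa\theta^2+\kappa^2+\kappa\theta|\tilde F-F|\big).
$$

The path $\mathcal D(t)\Psi(t)$ is continuous and piecewise smooth in Schwartz space. Duhamel's formula for the unitary group $e^{-iH_Bt}$ therefore bounds $\|\mathcal U(T)\Psi(0)-\Psi(T)\|$ by the time integral of this residual. Using $T=2N_p/(\kappa\theta)$ and (S7), that integral is at most $\Gamma(\theta+\kappa/\theta+P^{-1/2})$.

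Finally, $e^{-iH_KT}=e^{-iH_PT}=1$. Thus $\Psi(0)$ and $\Psi(T)$ are within $\Gamma\kappa$ of $|\mathbf n,\mathbf k\rangle$ and $G^{\mathsf T}G|\mathbf n\rangle\otimes|\mathbf k\rangle$, respectively. ∎

*Proof of Theorem 2.* Choose $Q$ and $P$ so that $\Gamma\theta$ and $\Gamma P^{-1/2}$ are at most $\zeta/3$. Then choose the integer $g/\kappa$ large enough that

$$
\Gamma\kappa/\theta\le\zeta/3,\qquad \kappa P\le\eta/2,\qquad 64\kappa B^4\le\eta,\qquad \kappa K\le g/4\ \text{ on }\mathcal B_{2L+3}.
$$

Last, fix the pumps and $v$ as in Section V. All these integers, as well as $T$, $R$, $1/v$ and $|\delta_l|$, are polynomially bounded in $s,\Theta,1/\eta$.

At any temperature up to $\Theta$, the Fock states excluded from Lemma 5 have weight in $\rho_h$ at most

$$
(m+1)e^{-L/\Theta}+Re^{-L'/(2\Theta)}\le2\zeta .
$$

They contribute at most $4\zeta$ to the error in (S11). Lemma 5 and the finite precision of (S5) contribute $\zeta$ each. Hence $|C(T)-e^{2i\alpha}(1-2p)|\le6\zeta$. Adding to $H_B$ a rational $E_0$ within $\zeta/T$ of $2\alpha/T$ removes the phase and proves (4).

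It remains to make each displacement small. Take a positive integer $z\ge\max_l|\delta_l|/\eta$ of polynomial size. Replace each pump by $z^2$ modes of the same frequency, dividing its displacement and its entry of $u$ by $z$. An orthogonal change of coordinates recovers the original pump, together with undisplaced harmonic modes that do not enter the quartic term. These contribute a factor of one to $C(t)$. The spectrum and $|u|$ are unchanged, and $M$ remains polynomial. ∎

### VII. Computational Complexity

Theorem 1 places the decision problem in BQP: average $\cos(\tilde\omega T)$ over samples, with $\epsilon$ and $\Delta T$ small constants. Hadamard, NOT and Toffoli circuits suffice for BQP [21], and the instances of Theorem 2 have polynomial size $\Lambda$. Amplify the circuit so that $p\le\eta$ or $p\ge1-\eta$. Equation (4) then gives $\mathrm{Re}\,C(T)\ge1-3\eta$ or $\mathrm{Re}\,C(T)\le-1+3\eta$. Decreasing $\eta$ only restricts the class of instances, so hardness follows for every fixed $\eta$.

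For (a), consider the case $p\le\eta$. Markov's inequality applied to $1-\cos\omega T$ gives $\Pr(\cos\omega T\le1/2)\le6\eta$. A sample with resolution $1/(2T)$ therefore has $\cos\tilde\omega T>0$, except with probability $6\eta+\epsilon$. The other case is symmetric. Taking $6\eta+\epsilon<1/2$ and a majority vote decides the circuit's output.

For (b), let $I$ be the profile convolved with a Gaussian of standard deviation $1/T$. Then

$$
\int I(\omega)\cos(\omega T)\,d\omega=e^{-1/2}\,\mathrm{Re}\,C(T).
$$

We have $|I|\le T$ and $|I'|\le T^2$. The second moment of $I$ is $\mathrm{Tr}(\rho U^2)+T^{-2}$, which is polynomially bounded. A Riemann sum over polynomially many values of $I$, each known to inverse-polynomial additive error, thus determines the sign of $\mathrm{Re}\,C(T)$. ∎
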